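# A short proof that Zariski, Balmer and smashing spectra come from subobjects of the unit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang and Zou showed that the radical subobjects of the unit in a presentably symmetric monoidal ∞-category form a frame. This frame is coherent in the compactly generated case, and it recovers the Zariski, Balmer and smashing spectra. We give a short direct proof. Coherence needs only colon ideals and directed unions. The smashing case, previously proved using fibre products of dualizable stable categories, reduces to a calculation with the triangle identities. That calculation also removes the stability hypothesis.

## 1. The theorem

Let $\mathcal C$ be a symmetric monoidal ∞-category. An **element** is a morphism $x\colon X\to\mathbf 1$. Write $x\le y$ if $x$ factors through $y$, and write $xy$ for $x\otimes y\colon X\otimes Y\to \mathbf 1$. This product is monotone, and it is commutative and associative up to equivalence. It satisfies $xy\le x$.

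An **ideal** is an element that is a monomorphism.

- An ideal $I$ is **radical** if $J^2\le I$ implies $J\le I$, for all ideals $J$.
- An ideal $P\ne\mathbf 1$ is **prime** if $JK\le P$ implies $J\le P$ or $K\le P$, for all ideals $J,K$.

Let $\operatorname{Zar}(\mathcal C)$ be the poset of radical ideals. Let $\operatorname{Spec}(\mathcal C)$ be the set of primes, with open sets $\{P: I\not\le P\}$ for $I$ radical. These are the definitions of [LZ]. There, $JK$ is replaced by its image, which lies below exactly the same ideals.

For $\mathcal V\in\operatorname{CAlg}(\mathrm{Pr}^L)$, let $\mathrm{Pr}^{\rm dbl}_{\mathcal V}$ be the symmetric monoidal ∞-category of dualizable presentable $\mathcal V$-modules and **internal left adjoints**. The latter are the module maps whose right adjoints preserve colimits and the $\mathcal V$-action.

An element $e\to\mathbf 1$ is **coidempotent** if $e\otimes e\to e$ is an equivalence. The coidempotents of $\mathcal V$ form its **smashing frame** $\operatorname{cIdem}(\mathcal V)$. For stable $\mathcal V$ this is the usual frame of smashing ideals [BF, BKSt, Ao].

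For a regular cardinal $\kappa$, a frame is **$\kappa$-coherent** if its $\kappa$-compact members generate it under joins and are closed under finite meets, including the empty meet. Coherent means $\omega$-coherent.

**Theorem.**

**(A)** *If $\mathcal C$ is presentably symmetric monoidal, then $\operatorname{Zar}(\mathcal C)$ is a frame whose space of points is $\operatorname{Spec}(\mathcal C)$. Suppose that $\mathcal C\in\operatorname{CAlg}(\mathrm{Pr}^L_\kappa)$: that is, $\mathcal C$ is $\kappa$-compactly generated, and its $\kappa$-compact objects include $\mathbf 1$ and are closed under $\otimes$. Then $\operatorname{Zar}(\mathcal C)$ is $\kappa$-coherent. If $\kappa=\omega$, the space $\operatorname{Spec}(\mathcal C)$ is spectral.*

**(B)** *For a commutative ring $R$, the category $\operatorname{Mod}_R(\mathrm{Ab})$ yields the frame of radical ideals of $R$ and the Zariski spectrum of $R$. For $\mathcal K\in\operatorname{CAlg}(\mathrm{Cat}^{\rm perf})$, the category $\operatorname{Mod}_{\mathcal K}(\mathrm{Cat}^{\rm perf})$ yields the frame of radical thick ideals of $\mathcal K$ and the Hochster dual of its Balmer spectrum.*

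**(C)** *For every $\mathcal V\in\operatorname{CAlg}(\mathrm{Pr}^L)$, stable or not, every ideal of $\mathrm{Pr}^{\rm dbl}_{\mathcal V}$ is fully faithful and radical, and*
$$\operatorname{Zar}(\mathrm{Pr}^{\rm dbl}_{\mathcal V})=\operatorname{cIdem}(\mathrm{Pr}^{\rm dbl}_{\mathcal V})\cong\operatorname{cIdem}(\mathcal V).$$

### Previous work

Parts (A) and (B), and part (C) for stable $\mathcal V$, are the unification theorem of Liang and Zou [LZ, Theorems 1 and 5, §§2.2–2.3]. They also prove the last isomorphism in (C) for all $\mathcal V$ [LZ, Theorem 6], and Liang builds on it in [Li]. Theirs is the only proof of the theorem that we know. Their applications and their separate theory of quotients are not treated here.

The lattice theory behind (A) is classical. See [Ba] for rings, [Ro, BKSo] for abstract ideal lattices, and [KP] for tensor triangulated categories. Ideals and primes in ordinary tensor categories appear in [Br, §4.2].

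### What is new

The main new ingredient is Lemma 2, which says that a monomorphism $\mathcal M\to\mathcal V$ in $\mathrm{Pr}^{\rm dbl}_{\mathcal V}$ is fully faithful. In [LZ, §3.3] this is proved for stable $\mathcal V$ by adapting Efimov's description of fibre products of dualizable categories and his analysis of monomorphisms [Ef, Propositions 1.87, A.1, A.3]. A further argument with dual modules then gives coidempotence.

We instead apply the monomorphism property to the two evident maps $\mathcal M\otimes_{\mathcal V}\mathcal M\to\mathcal M$. This needs no fibre products, dual modules or stability. It follows that the "closed ideals" and "smashing ideals" distinguished in [LZ, §3.2] always coincide. To our knowledge this is new.

For (A), the gain is economy. The proof in [LZ] localizes the monoidal structure twice, using the radicalization theory of [ABFJ]. It follows compact generation through the slice category, the ideals and the radical ideals. We apply the classical colon-ideal argument directly to morphisms into the unit, which makes these intermediate structures unnecessary. For (B), testing on the free module replaces the operadic lifting arguments of [LZ, Appendix B].

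We use the basic formalism of presentable ∞-categories and their modules [HTT, HA], and Stone duality. No result of [LZ] or [Ef] is used.

## 2. The frame and its coherence

Let $\mathcal C$ be presentably symmetric monoidal and $\kappa$-compactly generated. Call an element **small** if its source is $\kappa$-compact. We begin with three basic facts.

**Intersections.** An element $I$ is an ideal exactly when every mapping space $\operatorname{Map}_{/\mathbf 1}(x,I)$ is empty or contractible. So a product of ideals in $\mathcal C_{/\mathbf 1}$ is an ideal, which we call their intersection. Every element $y$ is a colimit of small elements, and a limit of contractible spaces is contractible. Hence
$$y\le I\iff x\le I\ \text{ for all small }x\le y. \tag{1}$$
In particular, the ideals form a set.

**Directed unions.** In $\mathcal C$, $\kappa$-filtered colimits commute with finite limits. So the colimit of a $\kappa$-directed family of ideals is an ideal, which we call its union. A small element lies below the union exactly when it lies below some member.

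**Colon ideals.** For an ideal $I$ and an element $y\colon Y\to\mathbf 1$, put
$$(I:y)=\underline{\operatorname{Hom}}(Y,I)\times_{\underline{\operatorname{Hom}}(Y,\mathbf 1)}\mathbf 1,$$
where $\mathbf 1\to\underline{\operatorname{Hom}}(Y,\mathbf 1)$ is adjoint to $y$. This is an ideal, since right adjoints and pullbacks preserve monomorphisms. By adjunction,
$$x\le (I:y)\iff xy\le I. \tag{2}$$

**Lemma 1.** *If $I$ is radical, then $x^2\le I$ implies $x\le I$ for every element $x$. Conversely, an ideal satisfying this implication for all small $x$ is radical.*

*Proof.* Suppose that $I$ is radical and $x^2\le I$. Put $J=(I:x)$ and $K=(I:J)$. By (2), we have $x\le J$, $x\le K$ and $JK\le I$. Thus $(J\cap K)^2\le I$, and so $x\le J\cap K\le I$.

Conversely, if $J^2\le I$, then every small $x\le J$ satisfies $x^2\le I$, hence $x\le I$. Now apply (1). ∎

**Proof of (A).** Intersections of radical ideals are radical. So $\operatorname{Zar}(\mathcal C)$ is a complete lattice, and every element $x$ lies below a least radical ideal $\sqrt x$.

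Let $I$ be radical. Then each $(I:y)$ is radical, because $x^2y\le I$ gives $(xy)^2\le I$, and so $xy\le I$ by Lemma 1. For ideals $J,K$ we have $(J\cap K)^2\le JK\le J\cap K$. Therefore
$$J\cap K\le I\iff JK\le I\iff J\le (I:K). \tag{3}$$
For radical $K$, this says that $-\cap K$ is a left adjoint on $\operatorname{Zar}(\mathcal C)$. It therefore preserves joins, so $\operatorname{Zar}(\mathcal C)$ is a frame.

Since $(I:y)$ is radical, $xy\le I$ is equivalent to $\sqrt x\,y\le I$. Applying this in both variables and using (3) gives
$$\sqrt{xy}=\sqrt x\cap\sqrt y. \tag{4}$$
Primes are radical, so by (4) they are exactly the meet-prime members of the frame. Thus $\operatorname{Spec}(\mathcal C)$ is its space of points.

Now suppose that $\mathcal C\in\operatorname{CAlg}(\mathrm{Pr}^L_\kappa)$. Let $x$ be small. Then $x^2$ is small, so if $x^2$ lies below a $\kappa$-directed union of radical ideals, it lies below one of them, and so does $x$. By Lemma 1 such a union is radical, and hence is the join in $\operatorname{Zar}(\mathcal C)$. It follows that $\sqrt x$ is $\kappa$-compact for every small $x$.

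By (1), each radical ideal $I$ is the join of the $\sqrt x$ with $x\le I$ small. This join is $\kappa$-directed, since small elements are closed under $\kappa$-small coproducts. So the $\kappa$-compact radical ideals are exactly the $\sqrt x$ with $x$ small, and they generate. They include $\mathbf 1$, and they are closed under binary meets by (4). This proves $\kappa$-coherence.

Finally, the space of points of a coherent frame is spectral, by Stone duality [Jo, II.3.4]. ∎

## 3. The Zariski and Balmer spectra

**Proof of (B).** Both module categories are presentably symmetric monoidal; for $\mathrm{Cat}^{\rm perf}$ see [BGT]. The ideals of $\operatorname{Mod}_R(\mathrm{Ab})$ are plainly the ideals of $R$.

Let $F\colon\mathcal M\to\mathcal K$ be a monomorphism of $\mathcal K$-modules. Mapping out of the free module $\mathcal K$ shows that $\mathcal M^\simeq\to\mathcal K^\simeq$ is a monomorphism of spaces. So $F$ induces equivalences on automorphism spaces.

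We now use a standard matrix trick. The space $\operatorname{Map}(m,n)$ is a retract of $\operatorname{Aut}(m\oplus n)$, naturally in exact functors: send $f$ to $\left(\begin{smallmatrix}1&0\\ f&1\end{smallmatrix}\right)$, and send an automorphism to its lower left entry. A retract of an equivalence is an equivalence, so $F$ is fully faithful. Its image is a thick ideal, since $\mathcal M$ is idempotent complete and $F$ is exact and $\mathcal K$-linear. Conversely, the inclusion of a thick ideal is a monomorphism of modules.

Now let $A$ denote either $R$ or $\mathcal K$. Multiplication by $a\in A$ is an element $a\colon A\to A$. These elements multiply as they do in $A$, and $a\le I$ means $a\in I$.

If $I$ is radical in our sense, Lemma 1 shows that $a^2\in I$ implies $a\in I$. If $P$ is prime in our sense, (4) shows that $ab\in P$ implies $a\in P$ or $b\in P$. Both converses hold because $a\in J$ and $b\in K$ imply $ab\le JK$. So "radical" and "prime" have their usual meanings.

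The topology has the sets $\{P:a\notin P\}$ as a basis. For $R$, this is the Zariski topology. For $\mathcal K$, these sets are the supports $\operatorname{supp}(a)$, which are exactly the complements of the quasi-compact open sets of the Balmer spectrum [Bal, Proposition 2.14]. By definition, they generate the Hochster dual topology. ∎

## 4. The smashing frame

Fix $\mathcal V\in\operatorname{CAlg}(\mathrm{Pr}^L)$. Tensor products of modules are taken over $\mathcal V$. We write the action as $v\cdot m$ or $m\cdot v$, according to the side on which $\mathcal V$ appears.

Internal left adjoints are the left adjoints in the 2-category of presentable $\mathcal V$-modules [Ra, §1.2]. Their units and counits are therefore $\mathcal V$-linear, and these adjunctions can be tensored with any module. We also use the following observation.

**(R)** *A retract $E$ of $\mathrm{id}_{\mathcal M}$ in $\operatorname{Fun}^L_{\mathcal V}(\mathcal M,\mathcal M)$ is an internal left adjoint.*

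Indeed, passing to right adjoints makes $E^R$ a retract of the identity, compatibly with the comparison maps
$$\operatorname{colim}E^R(m_i)\to E^R(\operatorname{colim}m_i),\qquad v\cdot E^R(m)\to E^R(v\cdot m).$$
These maps are thus retracts of equivalences, and so are equivalences.

**Lemma 2.** *Every monomorphism $F\colon\mathcal M\to\mathcal V$ in $\mathrm{Pr}^{\rm dbl}_{\mathcal V}$ is fully faithful.*

*Proof.* Let $G$ be the right adjoint of $F$, with unit $\eta$ and counit $\varepsilon$. We must show that $\eta$ is an equivalence. A monomorphism of spaces induces equivalences on path spaces, so the hypothesis gives the following lifting property.

**(L)** *If $P,Q\colon\mathcal N\to\mathcal M$ are morphisms of $\mathrm{Pr}^{\rm dbl}_{\mathcal V}$, every $\mathcal V$-linear equivalence $FP\simeq FQ$ is homotopic to $F\alpha$ for some $\mathcal V$-linear equivalence $\alpha\colon P\simeq Q$.*

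*Step 1: lift the counit.* Consider
$$P=F\otimes\mathrm{id},\qquad Q=\mathrm{id}\otimes F\ \colon\ \mathcal M\otimes\mathcal M\longrightarrow\mathcal M .$$
Both $FP$ and $FQ$ are canonically $F\otimes F$. By (L), this identification lifts to an equivalence $\alpha\colon P\simeq Q$. Its components on pure tensors are maps
$$\alpha_{m,n}\colon F(m)\cdot n\xrightarrow{\ \sim\ }m\cdot F(n)$$
that $F$ sends to the identity of $F(m)\otimes F(n)$.

Put $w=G(\mathbf 1)$. Linearity identifies $G(v)$ with $v\cdot w$, and $\varepsilon_v$ with $v\otimes\varepsilon_{\mathbf 1}$. Define a $\mathcal V$-linear transformation
$$r\colon\ GF\simeq P\circ(\mathrm{id}\otimes G)\xrightarrow{\ \alpha\ }Q\circ(\mathrm{id}\otimes G)\xrightarrow{\ \mathrm{id}\otimes\varepsilon\ }\mathrm{id}_{\mathcal M}.$$
Its component at $m$ is
$$F(m)\cdot w\xrightarrow{\ \alpha_{m,w}\ }m\cdot F(w)\xrightarrow{\ m\cdot\varepsilon_{\mathbf 1}\ }m .$$
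Applying $F$ gives $F(r_m)\simeq F(m)\otimes\varepsilon_{\mathbf 1}\simeq\varepsilon_{Fm}$.

*Step 2: split the unit.* Naturality of $\eta$, Step 1 and a triangle identity give
$$\eta_m\circ r_m\ \simeq\ GF(r_m)\circ\eta_{GFm}\ \simeq\ G(\varepsilon_{Fm})\circ\eta_{GFm}\ \simeq\ \mathrm{id}_{GFm}.$$
Equivalences of $\mathcal V$-linear functors are detected objectwise, so $\eta\circ r$ is an equivalence. Hence $GF$ is a retract of $\mathrm{id}_{\mathcal M}$. By (R), it is a morphism of $\mathrm{Pr}^{\rm dbl}_{\mathcal V}$.

*Step 3: lift once more.* The map $F(\eta_m)$ has right inverse $F(r_m)$ by Step 2, and left inverse $\varepsilon_{Fm}$ by the other triangle identity. So $F\eta\colon F\to FGF$ is an equivalence. Applying (L) to the pair $\mathrm{id}_{\mathcal M}$, $GF$ gives an equivalence $\beta\colon\mathrm{id}_{\mathcal M}\to GF$ with $F\beta\simeq F\eta$.

By adjunction, a map $u\colon m\to GFm$ is determined up to homotopy by $\varepsilon_{Fm}\circ F(u)$. Thus $\eta_m\simeq\beta_m$, which is an equivalence. ∎

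**Proof of (C).** We first spell out the usual dictionary between coidempotents and colocalizations (cf. [Ao, §2]). For a coidempotent $e$, let
$$\mathcal V_e=\{v\in\mathcal V : v\otimes e\to v\text{ is an equivalence}\}.$$
This is a presentable submodule of $\mathcal V$. Its inclusion has the right adjoint $-\otimes e$, which is linear and preserves colimits. So $\mathcal V_e$ is a retract of the module $\mathcal V$, and is therefore dualizable. Its inclusion is fully faithful, hence an ideal of $\mathrm{Pr}^{\rm dbl}_{\mathcal V}$.

Conversely, let $F\colon\mathcal M\to\mathcal V$ be a fully faithful internal left adjoint with right adjoint $G$. By linearity, its counit is $v\otimes e\to v$, where $e=FG(\mathbf 1)$. The counit is invertible exactly on the image of $F$, which contains $e$. So $e$ is coidempotent and $\mathcal M\simeq\mathcal V_e$. By Lemma 2, the ideals of $\mathrm{Pr}^{\rm dbl}_{\mathcal V}$ are therefore exactly the $\mathcal V_e$.

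An inclusion $\mathcal V_e\subseteq\mathcal V_f$ is an internal left adjoint, again with right adjoint $-\otimes e$. Hence
$$\mathcal V_e\le\mathcal V_f\iff e\in\mathcal V_f\iff e\le f.$$
For the second equivalence, $e\in\mathcal V_f$ gives a map $e\simeq e\otimes f\to f$ over $\mathbf 1$. In the other direction, a map $e\to f$ over $\mathbf 1$ makes $e\simeq e\otimes e$ a retract of $e\otimes f\in\mathcal V_f$.

Every ideal is radical. Indeed, if $\mathcal V_e\otimes\mathcal V_e\to\mathcal V$ factors through $\mathcal V_f$, then $e\simeq e\otimes e$ lies in $\mathcal V_f$. So $e\mapsto\mathcal V_e$ is an isomorphism of posets, and hence of frames,
$$\operatorname{cIdem}(\mathcal V)\cong\operatorname{Zar}(\mathrm{Pr}^{\rm dbl}_{\mathcal V}).$$
For stable $\mathcal V$, the subcategory $\mathcal V_e$ is the kernel of the smashing localization $-\otimes\operatorname{cofib}(e\to\mathbf 1)$.

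It remains to identify $\operatorname{cIdem}(\mathrm{Pr}^{\rm dbl}_{\mathcal V})$. Let $F\colon\mathcal M\to\mathcal V$ be any element, and define $P,Q,\eta,\varepsilon$ as in Lemma 2. Then $F$ is coidempotent exactly when $Q$ is an equivalence. This holds exactly when the unit $\mathrm{id}\otimes\eta$ and the counit $\mathrm{id}\otimes\varepsilon$ of $Q$ are invertible.

If $\mathcal M=\mathcal V_e$, both are invertible: $\eta$ is invertible, and the counit at $m$ is $m\otimes e\to m$. For the converse we argue as in [LZ, §3.2]. If $Q$ is an equivalence, then so is $P$, by symmetry. Since $\eta P\simeq P(\mathrm{id}\otimes\eta)$ is invertible, so is $\eta$. Thus $F$ is fully faithful, and $\mathcal M$ is one of the $\mathcal V_e$. ∎

## References

- [ABFJ] M. Anel, G. Biedermann, E. Finster, A. Joyal, *Left-exact localizations of ∞-topoi III: the acyclic product*, preprint, 2023, Appendix A.
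- [Ao] K. Aoki, *The sheaves–spectrum adjunction*, Math. Ann. 396 (2026), Paper No. 30; arXiv:2302.04069.
- [Ba] B. Banaschewski, *Radical ideals and coherent frames*, Comment. Math. Univ. Carolin. 37 (1996), 349–370.
- [Bal] P. Balmer, *The spectrum of prime ideals in tensor triangulated categories*, J. Reine Angew. Math. 588 (2005), 149–168.
- [BF] P. Balmer, G. Favi, *Generalized tensor idempotents and the telescope conjecture*, Proc. Lond. Math. Soc. 102 (2011), 1161–1185.
- [BGT] A. Blumberg, D. Gepner, G. Tabuada, *A universal characterization of higher algebraic K-theory*, Geom. Topol. 17 (2013), 733–838.
- [BKSo] A. B. Buan, H. Krause, Ø. Solberg, *Support varieties: an ideal approach*, Homology Homotopy Appl. 9 (2007), 45–74.
- [BKSt] P. Balmer, H. Krause, G. Stevenson, *The frame of smashing tensor-ideals*, Math. Proc. Cambridge Philos. Soc. 168 (2020), 323–343.
- [Br] M. Brandenburg, *Tensor categorical foundations of algebraic geometry*, arXiv:1410.1716.
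- [Ef] A. I. Efimov, *K-theory and localizing invariants of large categories*, arXiv:2405.12169. Numbering as cited in [LZ].
- [HA] J. Lurie, *Higher Algebra*, 2017.
- [HTT] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
- [Jo] P. T. Johnstone, *Stone Spaces*, Cambridge University Press, 1982.
- [KP] J. Kock, W. Pitsch, *Hochster duality in derived categories and point-free reconstruction of schemes*, Trans. Amer. Math. Soc. 369 (2017), 223–261.
- [Li] J. Liang, *Generalized telescope conjecture*, arXiv:2609.03375.
- [LZ] J. Liang, C. Zou, *Smashing, Balmer, Zariski spectra: an ideal approach*, arXiv:2607.13329.
- [Ra] M. Ramzi, *Dualizable presentable ∞-categories*, arXiv:2410.21537.
- [Ro] K. I. Rosenthal, *Quantales and Their Applications*, Longman, 1990.
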